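# Dynamic debonding of a two-dimensional film: global weak solutions, weak–strong uniqueness and the quasistatic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped or undamped wave equation on a planar region that grows by Griffith's criterion. The front is a graph, either in a strip or in polar coordinates, with no symmetry or continuity assumed. We construct global weak solutions for all finite-energy initial data and prove a weak–strong uniqueness principle. Smooth advancing fronts give unique local classical solutions. With damping and slow loading, we prove that weak solutions converge to a quasistatic evolution. We identify this evolution when the toughness does not decrease in the peeling direction.

## 1. Problem and results

Let $\mathbb T$ be the unit circle and $S=(0,\infty)\times\mathbb T$, with coordinates $(x,y)$. The displacement $u$ and the front $x=\ell(t,y)$ should satisfy
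$$\rho(u_{tt}+\nu u_t)=\Delta u\ \text{ for }0<x<\ell,\qquad u=w\ \text{ at }x=0,\qquad u=0\ \text{ for }x\ge\ell,\tag{1}$$
together with Griffith's criterion on the front:
$$\ell_t\ge0,\qquad G\le\kappa,\qquad (G-\kappa)\ell_t=0,\qquad G:=\tfrac12(|\nabla u|^2-\rho u_t^2).\tag{2}$$
Here $\nu\ge0$ is the damping, $w$ the loading, $\kappa(x,y)$ the toughness and $G$ the dynamic energy release rate. We treat two geometries.

- **Strip:** $\rho=1$. Solutions independent of $y$ solve the model of Riva and Nardini [RN].
- **Star-shaped regions:** $\rho=e^{2x}$. With radius $r=e^x$ and angle $y$, this is a homogeneous film lifted along the unit circle. The physical toughness is $\kappa/r^2$.

Throughout, $\kappa$ is smooth on $\overline S$ and $\kappa\ge\kappa_0\rho$ with $\kappa_0>0$.

### Previous results

In one dimension, existence and uniqueness are due to Dal Maso, Lazzaroni and Nardini [DLN] for $\nu=0$ and to [RN] for $\nu>0$. Radial solutions were constructed in [LMS]. Lazzaroni, Molinarolo, Riva and Solombrino [LMRS] formulated the problem without symmetry and left its well-posedness open. To my knowledge, the coupled problem has been solved only in the one-dimensional and radial cases; see also the introduction of [MRT].

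The question motivating [RN] is whether slow loading leads to quasistatic evolution. Without damping this is false [LN]. With damping, Riva [R] proved it in one dimension, up to an initial jump, under monotonicity assumptions on $x^2\kappa$. In higher dimensions, quasistatic evolutions have been constructed directly [BBL, MRT], and uniqueness is known for a related star-shaped droplet model [FKP]. I know of no derivation of these evolutions from the dynamics.

### Weak solutions

Fix $d>0$. A *front* is a lower semicontinuous function $\ell:\mathbb T\to[d,\infty]$. Set $\Omega_\ell=\{0<x<\ell(y)\}$. Every $v\in H^1(S)$ has traces on all lines $y=\text{const}$, and
$$\|v(\cdot,y)-v(\cdot,y')\|_{L^2}\le|y-y'|^{1/2}\|v_y\|_{L^2}.\tag{3}$$
Let $V(\ell)$ consist of the $v\in H^1(S)$ with $v(\cdot,y)=0$ on $(\ell(y),\infty)$ for every $y$. Let $V_0(\ell)$ be the subspace vanishing at $x=0$. Lemma 1 shows that $V_0(\ell)=H^1_0(\Omega_\ell)$.

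The *data* are:

- an arbitrary time $T>0$, a bounded front $\ell_0$, and $w\in C^{1,1}([0,T]\times\mathbb T)$;
- $u_0\in V(\ell_0)$ with trace $w(0)$ at $x=0$, and $u_1\in L^2(\Omega_{\ell_0})$, extended by zero.

Write $z=(t,x,y)$ and $\partial u=(u_t,u_x,u_y)$, with indices $0,1,2$. Define
$$\langle p,q\rangle=-\rho p_0q_0+p_1q_1+p_2q_2,\qquad e(p)=\tfrac12(\rho p_0^2+p_1^2+p_2^2),$$
$$a(p,\varphi)=\langle p,\partial\varphi\rangle+\nu\rho p_0\varphi,$$
$$B_\xi(p)=\langle\partial\xi,p\rangle p_1-\tfrac12\xi_x\langle p,p\rangle+\tfrac12\xi\rho'p_0^2+\nu\rho\xi p_0p_1 .$$
Fix a smooth cutoff $0\le\beta(x)\le1$, equal to $1$ near $0$ and supported in $[0,d/2)$, and put $h=w\beta$. The work of the loading, formally $-\int_0^t\int_{\mathbb T}w_tu_x|_{x=0}$, is
$$\mathcal W(t)=\Big[\int_S\rho u_th_t\Big]_0^t+\int_0^t\!\!\int_S a(\partial u,h_t).$$

As for measure-valued solutions in fluid mechanics, we allow defects. A measure $R$ records infinitely fast oscillations of $u$, and a debonded fraction $\theta$ records infinitely fine fingering of the front.

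**Definition.** A *weak solution* $(u,\ell,\theta,R)$ consists of the following.

- Fronts $\ell(t)$, nondecreasing in $t$, with $\ell(0)=\ell_0$. We write $\Omega_t=\Omega_{\ell(t)}$.
- A function $u\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$ with $u(t)\in V(\ell(t))$, $u=w$ at $x=0$, $u(0)=u_0$, and $u_t(t)\rightharpoonup u_1$ in $L^2(\Omega_0)$ as $t\downarrow0$.
- A function $\theta$, nondecreasing in $t$ and nonincreasing in $x$, with $1_{\Omega_t}\le\theta(t)\le1$ and $\theta(0)=1_{\Omega_0}$.
- A bounded, weakly measurable family $R_t$ of positive semidefinite $3\times3$ matrix measures on $\overline S$, with $\rho R_{00}=R_{11}+R_{22}$.

Both $\theta$ and $R$ vanish for large $x$. For a quadratic form $B(p)=B^{ij}p_ip_j$ put
$$[B](t)=\int_SB(\partial u(t))+\int B^{ij}\,d(R_t)_{ij},\qquad K(t)=\int_S\kappa\,\theta(t).$$
We require three conditions.

**(W)** *Wave equation.* $\iint a(\partial u,\varphi)=0$ for all $\varphi\in H^1((0,T)\times S)$ vanishing near $t=0,T$, with $\varphi(t)\in V_0(\ell(t))$ for a.e. $t$.

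**(E)** *Energy balance.* For a.e. $t$,
$$[e](t)+K(t)-K(0)+\nu\int_0^t[\rho p_0^2]=\int_Se(u_1,\nabla u_0)+\mathcal W(t).$$

**(G)** *Griffith's inequality.* For all $0\le\xi\in C^1_c((0,T)\times S)$ with $\xi_x\le0$ on $\{x\ge\ell\}$,
$$\int_0^T[B_\xi]\le\iint\theta\,\partial_x(\kappa\xi).$$

The wave equation contains no defect. Suppose that $u$ and $\ell$ are $C^{1,1}$ up to the front, $R=0$ and $\theta(t)=1_{\Omega_t}$. The divergence theorem then turns (G) into $\iint(G-\kappa)\xi\,dy\,dt\le0$ on the front, and (E) into $\int(G-\kappa)\ell_t\,dy=0$. In that case the definition is equivalent to (1)–(2).

### Results

**Theorem A.** For all data there is a weak solution on $[0,T]$.

Call a solution $(U,L)$ of (1)–(2) *regular* if $L$ is $C^{1,1}$, $U$ is $C^{1,1}$ on $\{0\le x\le L\}$, and $U_x\ne0$ and $\rho L_t^2<1$ on the front. Any part of the front may stop and restart.

**Theorem B.**

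1. If a regular solution $(U,L)$ exists on $[0,T]$, then every weak solution with the same data satisfies $u=U$, $\ell=L$, $\theta=1_{\{x<L\}}$ and $R=0$ on $[0,T)$.
2. Let $\ell_0,w$ be smooth and $u_0,u_1\in C^\infty(\overline{\Omega_0})$. On the front assume $\partial_xu_0\neq0$ and $0<\ell_1<\rho^{-1/2}$, where $\ell_1=-u_1/\partial_xu_0$. Assume the compatibility conditions of all orders for (1) with $G=\kappa$. Then a $C^2$ regular solution exists for a short time. By part 1 it is the only weak solution.

Compatibility means that the formal Taylor series in $t$ determined by the data satisfy the boundary conditions. It does not restrict $\ell_0$ or $\ell_1$: prescribe the noncharacteristic surface $L=\ell_0+t\ell_1$ and solve formally in powers of $x-L$.

For the last theorem let $w=w(t)$. Loading by $w(\varepsilon t)$ and rescaling time replaces $(\rho,\nu)$ by $(\varepsilon^2\rho,\nu/\varepsilon)$, so the equation becomes
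$$\rho(\varepsilon^2u_{tt}+\nu\varepsilon u_t)=\Delta u.$$
Let $\mathcal F=\{f\in H^1(S):0\le f\le1,\ f|_{x=0}=1\}$ and $D(f)=\frac12\int_S|\nabla f|^2$. The *potential* $v_\ell$ of an integrable front is the minimizer of $D$ on $\mathcal F\cap V(\ell)$. Write $\ell^n\to\ell$ for $\Gamma$-convergence on $\mathbb T$. This means that $\liminf\ell^n(y_n)\ge\ell(y)$ whenever $y_n\to y$, and that $\ell^n(y_n)\to\ell(y)$ for some such sequence.

**Theorem C.** Let $\nu>0$. Take any weak solutions $(u^\varepsilon,\ell^\varepsilon,\theta^\varepsilon,R^\varepsilon)$ of the rescaled problems, with initial front $\ell_0$ and bounded initial energy. Every sequence $\varepsilon\to0$ has a subsequence along which $\ell^\varepsilon(t)\to\ell(t)$ and $\theta^\varepsilon(t)\overset*\rightharpoonup\theta(t)$ for all $t$, and
$$u^\varepsilon\to w(t)v_{\ell(t)}\quad\text{strongly in }L^2(0,T;H^1(S)).$$
The kinetic energy and the energy of $R^\varepsilon$ are $O(\varepsilon)$ in $L^1(0,T)$. Put $c(t)=D(v_{\ell(t)})$ and $\lambda(t)=\max_{[0,t]}|w|$.

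1. The limit satisfies the static Griffith inequality (15) below, with $\lambda=|w(t)|$, for a.e. $t$. For a.e. $s<t$,
$$K(t)-K(s)\le\mathcal A(s,t):=w(s)^2c(s)-w(t)^2c(t)+\int_s^t2w\dot w\,c.\tag{4}$$
Equality holds if $\ell$ is finite and continuous on $[s,t]\times\mathbb T$.
2. Suppose $\kappa_x\ge0$. Then (4) is an equality. For a.e. $t$ with $\lambda(t)>0$, $\ell(t)$ is the unique integrable front whose potential minimizes
$$\lambda(t)^2D(f)+\int_{\{f>0\}}\kappa\,(1-\theta(0+))\qquad\text{over all }f\in\mathcal F.\tag{5}$$
3. Suppose in addition that the data are well prepared: the initial energy tends to $w(0)^2c(0)$, and $v_{\ell_0}$ minimizes $w(0)^2D(f)+\int_{\{f>0\}\setminus\Omega_0}\kappa$ over $\mathcal F$. Then (5) holds with $1_{\Omega_0}$ in place of $\theta(0+)$. The whole family $u^\varepsilon$ converges, and both $\theta^\varepsilon$ and $1_{\{x<\ell^\varepsilon\}}$ tend to $1_{\{x<\ell\}}$ in $L^1((0,T)\times S)$.

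Part 3 includes every film starting flat and at rest with constant physical toughness, in either geometry and with any initial front. Both defects then vanish in the limit. The competitors in (5) are subject to no graph constraint.

**Scope.** The graph condition is part of our definition of weak solution, so overturning fronts are not described. For fixed $\varepsilon$ and rough data, I prove neither uniqueness nor that the defects vanish. In one dimension, [RN] and [R] need weaker hypotheses on $\kappa$.

**Methods.** The compactness argument uses ideas of Šverák [S] and Dal Maso–Toader [DT]. Theorem B adapts the relative energy method [D, BDS]. Its main ingredient is to compare $\partial u$ with $\partial U$ at the point where $U$ has the same height as $u$. The static counterpart is the classical calibration by translates, as in [AAC].

## 2. Rough fronts

**Lemma 1.** $V_0(\ell)=H^1_0(\Omega_\ell)$.

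*Proof.* The inclusion $\supset$ holds because $V_0(\ell)$ is closed. Let $v\in V(\ell)$, and let $B_r$ be a small disc centred in $\Gamma=\{x\ge\ell\}$. Then $v$ vanishes on a radius of $B_r$, so
$$\int_{B_r}v^2\le Cr^2\int_{B_r}|\nabla v|^2.\tag{6}$$
Let $d_\Gamma$ be the distance to $\Gamma$. Since $\nabla v=0$ a.e. on $\Gamma$, a covering with bounded overlap gives
$$\int_{\{d_\Gamma<r\}}v^2\le Cr^2\int_{\{0<d_\Gamma<2r\}}|\nabla v|^2=o(r^2).$$
Hence $v\min\{1,(2d_\Gamma/r-1)_+\}\to v$ in $H^1$. For $v\in V_0(\ell)$, cut off also near $x=0$ and near infinity, and mollify. ∎

**Lemma 2.**

(a) Let $\ell^n\to\ell$. Every compact subset of $\Omega_\ell$ lies in $\Omega_{\ell^n}$ for large $n$. If $v^n\rightharpoonup v$ in $H^1(S)$ and $\sup_y\int_{\ell^n(y)}^\infty(v^n)^2dx\to0$, then $v\in V(\ell)$.

(b) Every sequence of nondecreasing families of fronts has a subsequence with $\ell^n(t)\to\ell(t)$ for all $t$. The limit is nondecreasing, and $\ell(s)\to\ell(t)$ as $s\to t$ for all but countably many $t$.

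*Proof.* (a) The first claim follows from the liminf inequality. For the second, choose $y_n\to y$ with $\ell^n(y_n)\to\ell(y)$. By (3), $v^n(\cdot,y_n)\rightharpoonup v(\cdot,y)$ in $L^2$, so the limit vanishes beyond $\ell(y)$.

(b) $\Gamma$-convergence is Hausdorff convergence of the sets $\{x\ge\ell\}$ in the compact metric space $[0,\infty]\times\mathbb T$. The distance functions of these sets are $1$-Lipschitz in space and monotone in $t$. Apply Helly's theorem at a countable dense set of points. ∎

Helly's theorem likewise gives weak-$*$ compactness, at every time, for bounded functions $\theta^n$ that are monotone in $t$.

## 3. Proof of Theorem A

We replace the glue by an exponential potential, for which Griffith's criterion can be solved explicitly.

**Step 1: approximation.** Let $H=\sup\ell_0+T+1$. Modify $\kappa$ for $x>H$ so that $\kappa$, $1/\kappa$ and $\kappa_x$ are bounded. For small $\delta>0$, the function $\Phi(x,y)=\kappa e^{x/\delta}$ satisfies $\Phi_x\ge1$. Given $u$, define $m$, $\ell$ and $W$ by
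$$m(t,y)=\frac1{2\delta}\int_0^He^{x/\delta}u^2\,dx,\qquad \Phi(\ell(t,y),y)=\max\Big\{\Phi(\ell_0(y),y),\ \max_{s\le t}m(s,y)\Big\},$$
and $W=e^{(x-\ell)/\delta}$. On $0<x<H$ solve
$$\rho(u_{tt}+\nu u_t)-\Delta u+Wu=0,\tag{7}$$
with the given data and $u=0$ at $x=H$.

By (3), the map $u\mapsto Wu$ from $C([0,T];H^1)$ to $C([0,T];L^2)$ is Lipschitz on bounded sets. It is causal, and $0\le W\le e^{H/\delta}$. Duhamel's formula and the contraction principle therefore give a solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$. The propagation speed is at most $1$, so $u=0$ for $x>H-1$. Extend $u$ by zero.

Put $F=\frac1{2\delta}\int Wu^2dx=e^{-\ell/\delta}m$. For a.e. $y$, the functions $m(\cdot,y)$ and $\ell(\cdot,y)$ are absolutely continuous, with $0\le\ell_t\le|m_t|\in L^1((0,T)\times\mathbb T)$. By construction,
$$F\le\kappa(\ell,y)\ \text{ everywhere},\qquad (F-\kappa(\ell,y))\ell_t=0\ \text{ a.e.}\tag{8}$$
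Thus $\int Wu^2dx\le C\delta$ for all $(t,y)$, and
$$\int_SWuu_t=\frac d{dt}\Big(\frac12\int_SWu^2+\int_{\Omega_t}\kappa\Big).$$
Also $W\le e^{-d/(2\delta)}$ on the support of $h$. The energy identity for (7) therefore gives (E) with $R=0$ and $\theta=1_{\{x<\ell\}}$, up to an error $O(\delta)(1+\sup_{s\le t}\|u(s)\|_{L^2})$. Gronwall's lemma bounds the energy uniformly in $\delta$.

Now write $u^\delta,\ell^\delta,\theta^\delta$. The supports of $u^\delta$ and $u_0$ give
$$m\le C\delta^{-1}e^{(H-1)/\delta},\qquad m(0,y)\le C\delta^{-1}e^{\ell_0(y)/\delta}.$$
Hence $\ell^\delta<H$ for small $\delta$, so the modification of $\kappa$ is irrelevant. Moreover $0\le\ell^\delta(0)-\ell_0\le C\delta|\log\delta|$.

**Step 2: the limit and (E).** Pass to a subsequence such that, for every $t$,
$$u^\delta(t)\rightharpoonup u(t)\text{ in }H^1,\qquad \ell^\delta(t)\to\ell(t),\qquad \theta^\delta(t)\overset*\rightharpoonup\theta(t).$$
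We may also assume that $u^\delta\to u$ in $C([0,T];L^2)$, and that $\partial u^\delta\otimes\partial u^\delta\overset*\rightharpoonup\partial u\otimes\partial u+R_t\,dt$ with $R_t\ge0$.

Since $W\ge1$ for $x\ge\ell^\delta$, Lemma 2(a) gives $u(t)\in V(\ell(t))$ and $\theta(t)\ge1_{\Omega_t}$. The approximate energy balance, tested against functions of $t$, converges to (E).

**Step 3: (W).** Let $\psi\in C_c^\infty(\Omega_s)$. By Lemma 2(a), $W\to0$ uniformly on $[s,T]\times\operatorname{supp}\psi$. So $u$ solves the wave equation in every cylinder $(s,T)\times\Omega_s$. Taking $s=0$ also gives the initial velocity.

For $\varphi$ as in (W), let $\varphi_j$ be its mean over $((j-2)\tau,(j-1)\tau)$. Let $\chi_j(t)$ be the hat function with peak $1$ at $j\tau$ and support $[(j-1)\tau,(j+1)\tau]$. By Lemma 1, each $\chi_j\varphi_j$ is an admissible test function in one of these cylinders. Since $\sum_j\chi_j\varphi_j\to\varphi$ in $H^1$ as $\tau\to0$, (W) follows.

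Next let $\phi$ be smooth and vanish near $t=0,T$. Test (7) with $\phi(u^\delta-h)$ and (W) with $\phi(u-h)$. The terms containing $W$ tend to zero. Comparing the two results gives $\rho R_{00}=R_{11}+R_{22}$.

**Step 4: (G).** Multiply (7) by $\xi u^\delta_x$. This is justified by mollification, since $Wu^\delta\in L^2$. We obtain
$$\iint B_\xi(\partial u^\delta)=\frac12\iint W(u^\delta)^2\Big(\xi_x+\frac\xi\delta\Big).$$
The term with $\xi_x$ is $O(\delta)$. The region $x<\ell^\delta-\sqrt\delta$ contributes $O(\delta^{-1}e^{-1/\sqrt\delta})$. By (8), the rest is at most
$$\iint\kappa(\ell^\delta,y)\sup_{x\ge\ell^\delta-\sqrt\delta}\xi(t,x,y)\,dy\,dt.$$
We have $\liminf\ell^\delta\ge\ell$ pointwise, and $\xi$ is nonincreasing beyond $\ell$. So the supremum minus $\xi(t,\ell^\delta,y)$ tends to zero boundedly. Finally,
$$\iint(\kappa\xi)(t,\ell^\delta,y)\,dy\,dt=\iint\theta^\delta\partial_x(\kappa\xi).$$
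Letting $\delta\to0$ proves (G). ∎

## 4. Proof of Theorem B

Changing signs if necessary, assume $U_x<0$ on the front. Extend $U$ by zero. We work on $0<x<H$, where $H>\max L+d$ also lies beyond the supports of $\theta$ and $R$. In this section $c,C$ denote positive constants.

**Step 1: a comparison field.** For small $s_0$, the equation $U(t,X,y)=s$ defines near the front a $C^{1,1}$ function $X(t,y,s)$, $0\le s\le s_0$. It satisfies $X|_{s=0}=L$ and $\rho(X)X_t^2<1$. Put
$$P=\partial U(t,X,y)=P_1\cdot(-X_t,1,-X_y),\qquad\sigma=x-X,\qquad\gamma=\frac{P_1^2+P_2^2-\rho(X)P_0^2}{2\kappa(X,y)}>0 .$$
Choose an even cutoff $\mu\in C_c^\infty(-d,d)$, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. Take its support so small that $\rho(x)\mu(\sigma)^2X_t^2\le1-c$. Define
$$n=(-\mu(\sigma)X_t,\,1,\,-X_y),\qquad p^\sharp(z,s)=-\Big(\frac{2\gamma\kappa(x,y)}{\langle n,n\rangle}\Big)^{1/2}n .$$
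The field $p^\sharp$ is a smooth function of $\sigma$ and of Lipschitz functions of $(t,y,s)$. It equals $P$ at $\sigma=0$. Hence $p^\sharp=P+\sigma r$ with $r$ Lipschitz. Extend $p^\sharp$ constantly in $s$ outside $[0,s_0]$.

Choose $\eta<d/2$ so that $\mu=1$ on $[-\eta,\eta]$, and so that $U_x\le-c$ and $U\le s_0/2$ for $L-2\eta\le x\le L$. Let $0\le\chi\le1$ be a smooth function of $x-L$, equal to $0$ for $x\le L-2\eta$ and to $1$ for $x\ge L-\eta$. Set
$$p(z,s)=\chi p^\sharp+(1-\chi)\partial U(z),\qquad \xi=\mu(x-L)L_t,\qquad b=(1-\gamma|_{s=0})\kappa .$$
These functions are bounded and Lipschitz, and have three properties.

**(P1)** $p(z,U(z))=\partial U(z)$ for $x\le L$, and $p_1\le-c$ for $x\ge L-2\eta$.

**(P2)** For $s=0$ and $x\ge L-\eta$, we have $p_0+\xi p_1=0$ and $\frac12\langle p,p\rangle=\kappa-b$. Everywhere, $b\ge0$ and $b\xi=0$.

**(P3)** With $\mathcal D_i=\partial_i+p_i\partial_s$, for a.e. $(z,s)$,
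$$|\rho\mathcal D_0p_0+\nu\rho p_0-\mathcal D_1p_1-\mathcal D_2p_2|+\sum_{i,j}|\mathcal D_ip_j-\mathcal D_jp_i|\le C\omega,$$
where $\omega(z,s)=\min\{1,\ |s-U(z)|+(x-L)_++1_{\{s\le0,\ x\ge L-2\eta\}}\}$.

Properties (P1) and (P2) follow from the definitions and (2). The left side of (P3) is bounded, and it vanishes for $x<L-2\eta$. So assume that $x\ge L-2\eta$ and that $\omega$ is small. Then $0<s<s_0$, $|\sigma|\le C\omega$ and $p-P=O(\sigma)$. Where $\chi\neq1$, also $\partial U(z)-P=O(\sigma)$. Since $X_s=1/P_1$, the chain rule gives
$$(\partial_i+P_i\partial_s)\sigma=0,\qquad(\partial_i+P_i\partial_s)P_j=U_{ij}(t,X,y).$$
Consequently
$$\mathcal D_ip_j=\chi U_{ij}(t,X,y)+(1-\chi)U_{ij}(z)+O(\sigma).$$
Now (P3) follows from the equation for $U$ and the symmetry of its Hessian.

Let $(u,\ell,\theta,R)$ be a weak solution. **In Steps 2–4 assume that $\ell\ge L-\eta$ on $[0,T')$.** Put
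$$\pi(z)=p(z,u(z))\in H^1\cap L^\infty,\qquad q=\partial u-\pi.$$
Raise indices by $(\pi^j)=(-\rho\pi_0,\pi_1,\pi_2)$ and sum over repeated indices. Define
$$\mathfrak d=-\partial_j\pi^j+\nu\rho\pi_0,\qquad\mathfrak c_{kj}=\partial_k\pi_j-\partial_j\pi_k.$$

**Step 2: the error estimate.** We claim that for a.e. $t<T'$,
$$\int\theta(|\mathfrak d|^2+|\mathfrak c|^2)\le C\int\theta|q|^2.\tag{9}$$
Let $p^\tau$ be a mollification of $p$ in $(z,s)$. Then
$$\partial_i\big(p_j^\tau(z,u)\big)=(\partial_i+\pi_i\partial_s)p^\tau_j+q_i\partial_sp_j^\tau .$$
Since $p$ is Lipschitz, the first term differs from the mollification of $\mathcal D_ip_j$ by $O(\tau)$. Also $p^\tau(z,u)\rightharpoonup\pi$ in $H^1_{\rm loc}$, and $\omega$ is upper semicontinuous. So (P3) gives
$$|\mathfrak d|+|\mathfrak c|\le C(\omega(z,u)+|q|)\quad\text{a.e.}$$
For a.e. fixed $(t,y)$ let $M=\int\theta|q|^2dx$. It remains to show that $\int\theta\,\omega(z,u)^2dx\le CM$.

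On $(0,\min\{\ell,L\})$ we have $\theta=1$ and
$$(u-U)_x=p_1(z,u)-p_1(z,U)+q_1.$$
Since $u=U$ at $x=0$, Gronwall's lemma gives $|u-U|\le C\sqrt M$ there. If $\ell>L$, then (P1) gives $0=u(\ell)\le C\sqrt M-c(\ell-L)$. As $p$ is bounded, it follows that
$$|u-U|+(x-L)_+\le C\sqrt M\quad\text{on }(0,\ell).\tag{10}$$

On $\{u=0,\ x\ge L-2\eta\}$, which contains $(\ell,H)$, we have $u_x=0$ a.e. There $|q|\ge c$, and so $\omega\le C|q|$.

Finally let $E=\{x>L-2\eta:u<0\}$. If $M$ is small, (10) gives $u(L-2\eta)>0$. Then $\int_Eu_x=0$, and
$$c|E|\le\int_Eq_1\le|E|^{1/2}M^{1/2}.$$
Thus $|E|\le CM$. This bound is trivial if $M$ is not small. We have proved (9).

**Step 3: the relative energy inequality.** Let $0\le\alpha\in C_c^\infty(0,T')$ and $Z=(\alpha,\alpha\xi,0)$. Let $\mathcal B$ be the symmetric bilinear form with
$$\mathcal B(r,r)=\langle r,\partial Z^k\rangle r_k-\tfrac12(\partial_kZ^k)\langle r,r\rangle+\tfrac12Z^1\rho'r_0^2+\nu\rho r_0\,Z\cdot r .$$
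Equivalently,
$$\mathcal B(r,r)=-\alpha'e(r)+\nu\alpha\rho r_0^2+B_{\alpha\xi}(r)=-\alpha'e_\xi(r)+\alpha\,O(|r|^2),$$
where $e_\xi(r)=e(r)+\rho\xi r_0r_1$. The form $e_\xi$ is uniformly positive definite because $\rho\xi^2\le1-c$. Put
$$\mathcal R(t)=\int e_\xi^{ij}\,d(R_t)_{ij},\qquad\mathcal H(t)=\int\theta\,e_\xi(q)+\mathcal R(t),$$
$$\mathcal P=\iint a(\partial u,\alpha h_t),\qquad\mathcal P_U=-\iint\alpha w_tU_x|_{x=0}\,dy\,dt .$$

Test (E) with $-\alpha'$ and add (G) for the field $\alpha\xi$. To justify this, first mollify the factor $L_t$ in $\xi$. The resulting fields are admissible because $\ell\ge L-\eta$. Their derivatives are uniformly bounded and converge a.e. We obtain
$$\iint\mathcal B(\partial u,\partial u)-\int\alpha'\mathcal R\le\iint\theta\,\partial_j(\kappa Z^j)+\mathcal P+C\int\alpha\mathcal R .\tag{11}$$

Define
$$A^{jk}=\pi^jZ^k-Z^j\pi^k,\qquad Y^j=\pi^j\,Z\cdot\pi-\tfrac12Z^j\langle\pi,\pi\rangle,\qquad \mathcal L(r)=(Z\cdot r)\,\mathfrak d+Z^kr^j\mathfrak c_{kj}.$$
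The product rule gives two pointwise identities:
$$2\mathcal B(\pi,r)=a(r,Z\cdot\pi)+(\partial_jA^{jk})r_k+\mathcal L(r),\qquad \mathcal B(\pi,\pi)=\partial_jY^j+\mathcal L(\pi).\tag{12}$$

Integrate the first identity with $r=\partial u$. By (P2), $|Z\cdot\pi|\le C|u|$ for $x\ge L-\eta$. At $x=0$ we have $Z\cdot\pi=\alpha w_t$. Hence $Z\cdot\pi-\alpha h_t$ is admissible in (W), and the first term integrates to $\mathcal P$.

Since $A$ is antisymmetric, $(\partial_jA^{jk})\partial_kf=\partial_j(A^{jk}\partial_kf)$ for $f\in C^{1,1}$. Approximate $u$ in $H^1$ by such functions, equal to $h$ near $x=0$ and $x=H$. The second term then integrates to the boundary term $\mathcal P_U$. Thus
$$2\iint\mathcal B(\pi,\partial u)=\mathcal P+\mathcal P_U+\iint\mathcal L(\partial u).\tag{13}$$

On $\{\theta<1\}$ we have $u=0$ and $x\ge L-\eta$. By (P2), the $H^1$ field $Y+(\kappa-b)Z$ vanishes there, and so do its derivatives a.e. Therefore
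$$\iint\theta\,\partial_j\big(Y^j+(\kappa-b)Z^j\big)=\iint\partial_j\big(Y^j+(\kappa-b)Z^j\big)=\mathcal P_U.$$
Since $b\xi=0$, $b\ge0$ and $\theta$ is nondecreasing in time,
$$\iint\theta\,\partial_j(bZ^j)=\iint\theta\,\partial_t(\alpha b)\le0 .$$
The second identity in (12) now gives
$$\iint\theta\,\mathcal B(\pi,\pi)\le\mathcal P_U-\iint\theta\,\partial_j(\kappa Z^j)+\iint\theta\,\mathcal L(\pi).\tag{14}$$

Form (11) − (13) + (14), using $\theta\,\partial u=\partial u$. The work and toughness terms cancel, leaving
$$\iint\theta\,\mathcal B(q,q)-\int\alpha'\mathcal R\le-\iint\theta\,\mathcal L(q)+C\int\alpha\mathcal R .$$
By (9), this gives $\mathcal H'\le C\mathcal H$ in the sense of distributions on $(0,T')$.

**Step 4: conclusion of part 1.** Let $t\downarrow0$ outside a null set. By (E), the initial conditions and weak lower semicontinuity, $\partial u(t)\to(u_1,\nabla u_0)$ in $L^2$, $\theta(t)\to1_{\Omega_0}$ in $L^1$, and $\mathcal R(t)\to0$. By (P1), $\mathcal H(t)\to0$. Hence $\mathcal H=0$ a.e. on $(0,T')$.

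Thus $R=0$ and $M=0$ a.e. By (10), $\ell\le L$ and $u=U$ on $(0,\ell)$, for a.e. $(t,y)$. Since $U>0$ on $[L-\eta,L)$, we get $\ell=L$ a.e. Beyond $L$ we have $|q|\ge c$, so $\theta=0$ there.

For a.e. $t$, the inclusion $U(t)\in V(\ell(t))$ gives $\ell\ge L$ for every $y$, and lower semicontinuity gives $\ell\le L$. Monotonicity extends the equalities for $\ell$ and $\theta$ to all $t<T'$.

Because $L_t<1$ and $\ell$ is nondecreasing, the assumption $\ell\ge L-\eta$ holds up to time $\eta$. Once the conclusion is known on $[0,T')$, the assumption holds up to time $T'+\eta$. Induction proves part 1.

**Step 5: part 2.** We use the following special case of Koch's theorem [K, Theorem 1.1], which is restated in [AA, Appendix A].

> Let $\Sigma$ be a smooth bounded planar domain, $\Lambda(t,\zeta,f,f_t,\nabla f)$ a smooth scalar Lagrangian, and $g$ a smooth function on $[0,T]\times\partial\Sigma$. Suppose that along given smooth initial data, $\Lambda_{f_tf_t}<0$ and the Hessian of $\Lambda$ in $\nabla f$ is positive definite. If the compatibility conditions hold, then the Euler–Lagrange equation with boundary condition $n\cdot\Lambda_{\nabla f}=g$, where $n$ is the outer normal, has a solution in $C^2([0,T_0]\times\overline\Sigma)$ for some $T_0>0$.

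Near the front, use the unknown $X(t,y,s)$ on the annulus $\mathbb T\times(0,s_0)$. Its initial data are determined by $u_0,u_1$, and $X_s<0$. The action $\iint e^{\nu t}(\frac12\langle\partial u,\partial u\rangle+\kappa)$ has, in these variables, the Lagrangian
$$\Lambda=e^{\nu t}\Big(\frac{1+X_y^2-\rho(X)X_t^2}{2|X_s|}+\kappa(X,y)|X_s|\Big).$$
Its Euler–Lagrange equation is equivalent to the wave equation in (1). At $s=0$ we have $\Lambda_{X_s}=e^{\nu t}(G-\kappa)$, so $G=\kappa$ is the natural boundary condition.

Clearly $\Lambda_{X_tX_t}<0$. The Hessian in $(X_y,X_s)$ is positive definite when $\rho X_t^2<1$, which holds initially if $s_0$ is small. Take $g=0$ at $s=0$. At $s=s_0$, choose $g$ by Borel's lemma so that the compatibility conditions hold. Koch's theorem gives $X$. Inverting it gives a $C^2$ solution $U^{(1)}$ in a collar of the front $L=X|_{s=0}$. For short times, $L_t>0$ and $\rho L_t^2<1$.

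Let $U^{(2)}$ be the smooth solution of the linear equation on $S$ with boundary value $w$, whose initial data are smooth extensions of $u_0,u_1$ with bounded support. By finite propagation speed, $U^{(1)}=U^{(2)}$ near the middle of the collar for short times. Gluing them gives the regular solution. ∎

## 5. Proof of Theorem C

### Two static lemmas

If $v\in V(\ell)$ is constant at $x=0$, then
$$\int\rho v^2\le C\int|\nabla v|^2,$$
with $C$ depending only on a bound for $\int_{\Omega_\ell}\rho$. For $\rho=1$, apply the one-dimensional Poincaré inequality on the lines where $\ell$ is at most twice its mean, and then use (3). For $\rho=e^{2x}$, extend $v$ by a constant to the unit disc and use the Faber–Krahn inequality.

In particular $v_\ell$ exists for integrable $\ell$. By Lemma 1, it is the only element of $V(\ell)$ with trace $1$ at $x=0$ that is harmonic in $\Omega_\ell$. The identity
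$$D(f\vee g)+D(f\wedge g)=D(f)+D(g)$$
shows that $v_\ell$ is nondecreasing in $\ell$.

**Lemma 3.** The level sets of $v=v_\ell$ are graphs $x=X(y,s)$, where $X$ is smooth on $\mathbb T\times(0,1]$, $X_s<0$ and $X(y,0+)=\ell(y)$.

*Proof.* Comparing $v$ with $(v-\tau\phi)_+$ for $0\le\phi\in C_c^\infty(S)$ shows that $v$ is subharmonic in $S$. By the mean value inequality and (6), $v$ tends to zero at every point of $\{x\ge\ell\}$. It also tends to zero at infinity.

For $0<\tau<d$, the function $(v(x+\tau,y)-v(x,y))_+$ belongs to $H^1_0(\Omega_{\ell-\tau})$ by Lemma 1. Both terms are harmonic in that region, so this function is zero. Thus $v_x\le0$. The strong maximum principle and Hopf's lemma give $v_x<0$ for $0\le x<\ell$. Now apply the implicit function theorem. ∎

Put $B^0_\xi(\nabla v)=v_x\nabla v\cdot\nabla\xi-\frac12\xi_x|\nabla v|^2$. The static form of (G), at load $\lambda$, is
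$$\lambda^2\int_SB^0_\xi(\nabla v_\ell)\le\int_S\theta\,\partial_x(\kappa\xi)\quad\text{for all }0\le\xi\in C_c^1(S)\text{ with }\xi_x\le0\text{ on }\{x\ge d\}.\tag{15}$$
The next lemma turns this first-order condition into global minimality.

**Lemma 4.** Let $\ell$ be integrable, let $1_{\Omega_\ell}\le\theta\le1$ be nonincreasing in $x$, and assume (15). Let $f\in\mathcal F$. If $l$ is continuous and $l(y)\ge|\{f(\cdot,y)>0\}|$ a.e., then
$$\lambda^2(D(v_\ell)-D(f))\le\int_{\{x<l\}}(1-\theta)\big(\kappa-(l-x)\kappa_x\big).\tag{16}$$
If $\kappa_x\ge0$, then for every $f\in\mathcal F$,
$$\lambda^2(D(v_\ell)-D(f))\le\int_{\{f>0\}}\kappa(1-\theta).\tag{17}$$

*Proof.* Let $v=v_\ell$, $P(y,s)=\nabla v(X(y,s),y)$ and $g=\frac12|P|^2$. Harmonicity gives $\partial_sg+\partial_yP_2=0$. Fix a small $s>0$ and set $\Pi(y,r)=\int_s^{r\vee s}P(y,s')\,ds'$. On $\{f>s\}$,
$$\tfrac12|\nabla f|^2\ge P(y,f)\cdot\nabla f-g(y,f)=\operatorname{div}\big(\Pi(y,f)\big)-g(y,s),$$
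with equality for $f=v$. The divergence integrates to $-\int\Pi_1(y,1)\,dy$, which does not depend on $f$. Therefore
$$\frac12\int_{\{v>s\}}|\nabla v|^2-D(f)\le\int_{\mathbb T}g(y,s)\big(l(y)-X(y,s)\big)dy .$$

By uniform approximation from above, we may take $l$ smooth. Let $\xi=(1-\beta)(l-x)_+$. Inequality (15) extends to this $\xi$ by smoothing the positive part. For small $s$ we have $X\ge d/2$, so the last integral is at most
$$\int_{\mathbb T}g(y,s)\,\xi(X(y,s),y)\,dy=\int_{\{v>s\}}B^0_\xi(\nabla v).$$
The equality is the divergence theorem for the divergence-free field $v_x\nabla v-\frac12|\nabla v|^2(1,0)$. Let $s\downarrow0$ and apply (15). Since $\int\theta\,\partial_x(\kappa\xi)=-\int(1-\theta)\partial_x(\kappa\xi)$, we obtain (16).

For (17), apply (16) to $(f-\tau)_+/(1-\tau)$ with
$$l(y)=\int_0^\infty\min\{f/\tau,1\}^2dx.$$
This function is continuous by (3). It lies between $|\{f(\cdot,y)>\tau\}|$ and $|\{f(\cdot,y)>0\}|$. Since $\kappa(1-\theta)$ is nondecreasing in $x$, its integral over $\{x<l\}$ is at most its integral over $\{f>0\}$. Let $\tau\downarrow0$. ∎

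### Step 1: compactness

Let $E^\varepsilon=[e]$ be the rescaled energy. From the definition of the work,
$$|\mathcal W^\varepsilon(t)|\le C\varepsilon\big(1+E^\varepsilon(t)^{1/2}\big)+C\int_0^t(E^\varepsilon)^{1/2}.$$
So (E) bounds $E^\varepsilon$ and $K^\varepsilon$ uniformly, and gives
$$\int_0^T[\varepsilon^2\rho p_0^2]\le C\varepsilon.\tag{18}$$
Since $R^\varepsilon_{11}+R^\varepsilon_{22}=\varepsilon^2\rho R^\varepsilon_{00}$, the whole energy of $R^\varepsilon$ is $O(\varepsilon)$ in $L^1(0,T)$. The Poincaré inequality bounds $\int\rho(u^\varepsilon)^2$.

Extract limits $\ell(t)$ and $\theta(t)$ as in Section 2, and let $u^\varepsilon\overset*\rightharpoonup u$ in $L^\infty(0,T;H^1)$. Then $\theta(t)\ge1_{\Omega_t}$ and $K(t)\le C$, so $\ell(t)$ is integrable.

The mean of $u^\varepsilon$ over $(t,t')$ lies in $V(\ell^\varepsilon(t'))$. By Lemma 2, the mean of $u$ lies in $V(\ell(t'))$. Letting $t'\downarrow t$ and using Lemma 2 again gives $u(t)\in V(\ell(t))$ for a.e. $t$.

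By (W) and (18), for each rational $s$ and a.e. $t>s$, the function $u(t)$ is harmonic in $\Omega_s$. By Lemma 2 it is harmonic in $\Omega_t$ for a.e. $t$. Hence $u(t)=w(t)v_{\ell(t)}$.

Test (W) with $\alpha(t)(u^\varepsilon-h)$, where $\alpha\in C_c^\infty(0,T)$, and use (18):
$$\lim\iint\alpha|\nabla u^\varepsilon|^2=\iint\alpha\,\nabla u\cdot\nabla h=\iint\alpha|\nabla u|^2 .$$
With the uniform energy bound and the Poincaré inequality, this proves strong convergence in $L^2(0,T;H^1)$.

### Step 2: stability and energy balance

Apply (G) to $\alpha(t)\xi(x,y)$, with $\alpha\ge0$ and $\xi$ in a countable dense subset of the class in (15). By (18), all terms involving time derivatives or $R^\varepsilon$ vanish in the limit. So (15) holds with $\lambda=|w(t)|$ for a.e. $t$.

Along a further subsequence, for a.e. $t$,
$$E^\varepsilon(t)\to w(t)^2c(t),\qquad\mathcal W^\varepsilon(t)\to\int_0^t\!\!\int_S\nabla u\cdot\nabla h_t=\int_0^t2w\dot w\,c .$$
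Since $\theta^\varepsilon(t)\ge\theta^\varepsilon(s)$ for $s<t$, we have $K(t)-K(s)\le\liminf(K^\varepsilon(t)-K^\varepsilon(s))$. Thus (4) and (15) hold at all times in a set $I\subset(0,T)$ of full measure.

The function $c$ is nonincreasing, and integration by parts gives $\mathcal A(s,t)=\int_s^tw^2\,d(-c)$. Fix $s_0<t$ in $I$ and $\tau>0$. Choose a partition $s_0<\dots<s_n=t$ in $I$ such that $w^2$ oscillates by at most $\tau$ on each subinterval. A subscript $i$ denotes the value at $s_i$, and $v_i=v_{\ell(s_i)}$. Then
$$K_{i+1}-K_i\le\mathcal A(s_i,s_{i+1})\le(w_i^2+\tau)(c_i-c_{i+1}).\tag{19}$$
If $\kappa_x\ge0$, then (17) with $f=v_{i+1}$ gives
$$w_i^2(c_i-c_{i+1})\le\int_{\Omega_t}\kappa(\theta_{i+1}-\theta_i).$$
Sum over $i$ and let $\tau\to0$:
$$K(t)-K(s_0)\le\mathcal A(s_0,t)\le\int_{\Omega_t}\kappa\big(\theta(t)-\theta(s_0)\big)\le K(t)-K(s_0).$$
Hence (4) is an equality, and
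$$\theta(t)=\theta(s_0)\vee1_{\Omega_t}.\tag{20}$$

For general $\kappa$ and finite continuous $\ell$, use (16) with $l=\ell_{i+1}$ instead. The additional error is at most $C\sum_i\int(\ell_{i+1}-\ell_i)^2dy$, which tends to zero with the mesh. This proves part 1.

### Step 3: identification of the limit

Assume $\kappa_x\ge0$. With $s_0$ and $t$ as above, put
$$\lambda=\max_{[s_0,t]}|w|,\qquad N(f)=\int_{\{f>0\}}\kappa(1-\theta(s_0)),\qquad J=\lambda^2D+N.$$
By (20), $K(s)-K(s_0)=N(v_{\ell(s)})$ for $s\in I\cap[s_0,t]$. For these $s$, (17) reads
$$w(s)^2D(v_{\ell(s)})+N(v_{\ell(s)})\le w(s)^2D(f)+N(f)\qquad\text{if }f\ge v_{\ell(s)}.\tag{21}$$

Take $f\in\mathcal F$ with $N(f)<\infty$. Put $f_i=f\vee v_i$ and $\phi_i=f_i\wedge v_{i+1}$. Then $v_i\le\phi_i\le v_{i+1}$, so $D(\phi_i)\ge D(v_{i+1})$. The functional $N$ satisfies the same lattice identity as $D$. Using in turn this identity, $w_i^2\le\lambda^2$, (21) and (19), we find
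$$\begin{aligned}J(f_{i+1})-J(f_i)&=J(v_{i+1})-J(\phi_i)\\&\le w_i^2\big(D(v_{i+1})-D(\phi_i)\big)+N(v_{i+1})-N(\phi_i)\\&\le w_i^2(c_{i+1}-c_i)+K_{i+1}-K_i\\&\le\tau(c_i-c_{i+1}).\end{aligned}$$
Also $J(f_0)\le J(f)$, because $N(v_0)=0$ and $D(f\wedge v_0)\ge D(v_0)$. Summing and letting $\tau\to0$ gives
$$J(f\vee v_{\ell(t)})\le J(f).$$

On the other hand, for $s\in I\cap[s_0,t]$, (4) and (21) give
$$J(v_{\ell(t)})\le J(v_{\ell(s)})\le J(f\vee v_{\ell(t)})+(\lambda^2-w(s)^2)c(s).$$
The last term can be made arbitrarily small by the choice of $s$. So $v_{\ell(t)}$ minimizes $J$. Letting $s_0\downarrow0$ and using monotone convergence shows that it minimizes (5).

For uniqueness, use the level graphs of Lemma 3 and put $k=\kappa(1-\theta(0+))$. The value of (5) at a potential is
$$\lambda(t)^2\int_{\mathbb T}\!\int_0^1\frac{1+X_y^2}{2|X_s|}\,ds\,dy+\int_{\mathbb T}\!\int_0^{X(y,0+)}k\,dx\,dy .$$
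The first integrand is strictly convex in $(X_y,X_s)$ on $\{X_s<0\}$. The second term is convex because $k$ is nondecreasing in $x$. The average of two such functions $X$ describes the level sets of an element of $\mathcal F$, for which the same formula holds. So two minimizing potentials have the same $X_s$. Since $X(y,1)=0$, they have the same $X$ and the same front. This proves part 2.

### Step 4: well-prepared data

Under the assumptions of part 3, both (4) and (17) hold at the initial time. So we may take $s_0=0$ in Steps 2 and 3. This gives $\theta(t)=1_{\Omega_t}$ for a.e. $t$, and (5) with $1_{\Omega_0}$ in place of $\theta(0+)$. If $\lambda(t)=0$, then (4) gives $\Omega_t=\Omega_0$ up to a null set.

By (E) and the equality in (4), $\limsup K^\varepsilon(t)\le\int_{\Omega_t}\kappa$ for a.e. $t$. Moreover $\theta^\varepsilon\ge1_{\{x<\ell^\varepsilon\}}$, and the right side tends to $1$ pointwise on $\Omega_t$. Hence both functions converge to $1_{\Omega_t}$ in $L^1(S)$. Dominated convergence gives convergence in $L^1((0,T)\times S)$. These limits and the limit of $u^\varepsilon$ do not depend on the subsequence, so the whole family converges. ∎
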